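# Tight Bounds for Testing Simon's Preorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two words are Simon $k$-congruent if their subsequences of length at most $k$ coincide. Gawrychowski, Kosche, Koß, Manea and Siemer computed the largest such $k$ in linear time. They asked for an efficient algorithm for the underlying preorder, where the subsequences of $s$ only have to be *contained* in those of $t$. We determine the complexity of this problem.

Let $N$ be the total length of the words, and let $g$ be the difference between the answers to the one-sided and the two-sided problem. We solve the one-sided problem in $O(N(g+1))$ time over integer alphabets. The case $g=0$ of our algorithm gives a short new proof of the linear-time theorem.

Under the Strong Exponential Time Hypothesis, our bound is optimal up to a factor $N^{o(1)}$ for every polynomial size of $g$, already over three letters. Over two letters the problem still needs time $N^{2-o(1)}$. For a fixed alphabet of $\sigma\ge2$ letters and a given $k$, the optimal time is $N+\min(Nk,k^\sigma)$, in the same sense.

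## 1 Introduction

A word $u$ is a *subsequence* of a word $w$, written $u\preceq w$, if it arises from $w$ by deleting letters. We write $\mathrm{Subseq}_{\le k}(w)$ for the set of subsequences of $w$ of length at most $k$. These sets are studied in combinatorics on words, automata theory, logic and string algorithms; see [17] and the survey [16]. Simon [18] based his theory of piecewise testable languages on the congruence $\sim_k$, where $s\sim_k t$ means $\mathrm{Subseq}_{\le k}(s)=\mathrm{Subseq}_{\le k}(t)$.

This congruence is the symmetric part of a preorder, given by inclusion of the two sets. In logical terms, inclusion says that every existential first-order sentence over $<$ with at most $k$ quantifiers that holds in $s$ also holds in $t$. The preorder leads to a decision problem and an optimisation problem.

**Problem 1** (SubK). Given words $s,t$ and a number $k$, decide whether $\mathrm{Subseq}_{\le k}(s)\subseteq\mathrm{Subseq}_{\le k}(t)$.

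**Problem 2** (MaxSubK). Given words $s,t$, find the largest $k$ for which this inclusion holds.

We put $N=|s|+|t|$ and
$$D(s,t)=\min\{|u| : u\preceq s,\ u\not\preceq t\},\qquad \delta(s,t)=\min\{D(s,t),D(t,s)\},$$
with $\min\emptyset=\infty$. The answer to MaxSubK is $D(s,t)-1$. The answer to its two-sided counterpart MaxSimK, the largest $k$ with $s\sim_k t$, is $\delta(s,t)-1$. As in [11], we work on a Word RAM with words of $\Theta(\log N)$ bits, and the letters are integers from $\{1,\dots,N\}$.

The two-sided problems have a long history. Hébrard [12] solved MaxSimK in linear time for binary words. Garel [10] and Simon [19] obtained $O(\sigma N)$ time for $\sigma$ letters. Fleischer and Kufleitner [9] tested $\sim_k$ through normal forms, and Barker et al. [3] made this test linear. Finally, Gawrychowski et al. [11] solved MaxSimK in $O(N)$ time by connecting the Simon-Trees of the two words.

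The first question left open in [11] is how efficiently MaxSubK can be solved. A search in the product of the two subsequence automata [7] takes quadratic time over a fixed alphabet. We know of no earlier subquadratic algorithm and no earlier lower bound. The difficulty is that normal forms and connections between equivalence classes describe equality, and do not express inclusion.

**Our results.** The cost of one-sidedness is governed by the gap $g=D(s,t)-\delta(s,t)$.

1. MaxSubK can be solved, with a shortest witness, in $O(N(g+1))$ time (Theorem 8). The same algorithm computes $\delta(s,t)$ in $O(N)$ time. This last statement is the main theorem of [11], and only its proof is new.
2. Under the Strong Exponential Time Hypothesis (SETH), no algorithm runs in time $O(N^{1+\gamma-\varepsilon})$ on ternary inputs with $g\le N^\gamma$, for any $\gamma\in(0,1]$. For binary words, no algorithm runs in time $O(N^{2-\varepsilon})$ (Theorem 13). Thus the minimum of $D(s,t)$ and $D(t,s)$ takes linear time, while their maximum needs essentially quadratic time.
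3. Over $\sigma\ge2$ letters, with $\sigma$ fixed, SubK takes $O(N+\min(Nk,k^\sigma))$ time. Under SETH the exponent is optimal (Theorem 14).

The algorithm rests on two observations. First, suppose a partial witness reaches a position of $s$ with many more letters than necessary. Then its best completion can be read off from $t$ alone, so it need not be followed further. Second, the remaining computation is a straight-line program that depends only on $s$ and $g$. One pass over $t$ evaluates it, without any predecessor search.

Several ingredients come from earlier work. The coordinates of Section 3.1 appear in [9, 3], and they carry the same information as the Simon-Tree of [11]. Comparing a state with a cheapest representative is in the spirit of cover automata [6] and of the Hopcroft–Karp test [13]. The sweep in Section 3.2 extends the folklore method for testing many subsequences at once. The lower bounds use the split-and-list method [20] and encode formulas in the style of [2, 1]. Our intermediate problem is a relative of matching with gap constraints [8] and of episode matching [5].

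Section 2 fixes notation and Section 3 treats a single word. Section 4 gives the algorithm and Section 5 the lower bounds. Section 6 studies the parameter $k$, and Section 7 lists open questions.

## 2 Preliminaries

We write $[i:j]=\{i,\dots,j\}$ and $w[i:j]=w[i]\cdots w[j]$. The empty word is $\epsilon$. Throughout, $n=|s|$ and $m=|t|$.

For a word $w$, a letter $c$ and $j\ge0$, let $\mathrm{next}_w(j,c)$ be the least $p>j$ with $w[p]=c$, or $|w|+1$ if there is none. This function is nondecreasing in $j$. Put
$$\mathrm{pos}_w(\epsilon)=0,\qquad \mathrm{pos}_w(uc)=\mathrm{next}_w(\mathrm{pos}_w(u),c).$$
So $\mathrm{pos}_w(u)$ is the position where the *greedy* (leftmost) embedding of $u$ in $w$ ends, and $u\preceq w$ if and only if $\mathrm{pos}_w(u)\le|w|$.

For $j\in[0:m]$ let $L_j$ be the set of subsequences of $t[j+1:m]$, and let $L_{m+1}=\emptyset$. Then $L_0\supseteq L_1\supseteq\dots\supseteq L_{m+1}$, and
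$$uv\preceq t\iff v\in L_{\mathrm{pos}_t(u)}.\tag{1}$$
Likewise, if $\mathrm{pos}_s(u)=i\le n$, then $uv\preceq s$ if and only if $v\preceq s[i+1:n]$.

We use one standard data structure.

**Lemma 1** ([4]). An integer array can be preprocessed in linear time so that the position of a minimum in any given range is found in $O(1)$ time.

SETH [14] states that for every $\varepsilon>0$ there is a $q$ such that satisfiability of $q$-CNF formulas with $\nu$ variables cannot be decided in time $O(2^{(1-\varepsilon)\nu})$. Such a formula can be written as a Boolean circuit of fan-in two and depth $O(q\log\nu)$. Our reductions work for all circuits of fan-in two and depth $o(\nu)$. The lower bounds therefore also hold under the weaker hypothesis for such circuits considered in [2].

## 3 Preprocessing a single word

### 3.1 Coordinates

For $i\in[0:n]$, let $x(i)$ be the least length of a word $u$ with $\mathrm{pos}_s(u)=i$.

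**Lemma 2.** For $i\ge1$ we have $1\le x(i)\le x(i-1)+1$. In $O(N)$ time we can compute all $x(i)$, and positions $\mathrm{par}(i)<i$, such that the words
$$u_0=\epsilon,\qquad u_i=u_{\mathrm{par}(i)}\,s[i]$$
satisfy $|u_i|=x(i)$ and $\mathrm{pos}_s(u_i)=i$.

*Proof.* Let $p$ be the previous occurrence of the letter $s[i]$, or $0$ if there is none. One pass computes $p$ for all $i$. We have $\mathrm{pos}_s(uc)=i$ exactly when $c=s[i]$ and $p\le\mathrm{pos}_s(u)<i$. Hence
$$x(i)=1+\min\{x(i'):p\le i'<i\}.$$
This gives the inequalities, and any minimiser serves as $\mathrm{par}(i)$.

Before treating $i$, keep a stack $e_0<\dots<e_{x(i-1)}=i-1$, where $e_\ell$ is the last position before $i$ with $x(e_\ell)\le\ell$. Since $x$ rises by at most one per step, $x(e_\ell)=\ell$. The minimum above is the least $\ell$ with $e_\ell\ge p$. So we pop while the element below the top is at least $p$, take the top as $\mathrm{par}(i)$, and push $i$. Each position is pushed once and popped at most once. ∎

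For $0\le j<j'\le m+1$, let $d(j,j')$ be the length of a shortest word in $L_j\setminus L_{j'}$.

**Lemma 3.** After $O(N)$ preprocessing, $d(j,j')$ can be found in $O(1)$ time. A word attaining it can be output in time proportional to its length.

*Proof.* Let $y(p)$ be the least length of a word whose rightmost embedding in $t$ starts at $p$. The empty word is taken to start at $m+1$. Lemma 2, applied to the reversal of $t$, gives all $y(p)$ and pointers that spell such words.

A subsequence of $t$ lies in $L_j$ exactly when its rightmost embedding starts after $j$. Therefore $d(j,j')=\min\{y(p):j<p\le j'\}$, and Lemma 1 applies. ∎

### 3.2 Evaluating a program in one sweep

A *program* is a sequence of gates. Each gate is the constant $0$, or the maximum of two earlier gates, or $\mathrm{next}_t(\cdot,c)$ applied to an earlier gate for a specified letter $c$.

**Lemma 4.** The values of all gates of a program with $P$ gates can be computed in $O(P+N)$ time.

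*Proof.* Keep one list of waiting gates per letter, and run phases $\tau=0,1,\dots,m$. Phase $0$ assigns the value $0$ to the constants. Phase $\tau\ge1$ detaches the list of the letter $t[\tau]$, replaces it by an empty list, and assigns $\tau$ to every detached gate.

Whenever a gate receives a value, we visit the gates that read it. A maximum gate receives the current value $\tau$ as soon as both its inputs have values. A gate $\mathrm{next}_t(\cdot,c)$ is appended to the list of $c$.

A maximum gate thus receives the larger of its two inputs. A gate appended during phase $\tau$ receives the first occurrence of its letter strictly after $\tau$. By induction along the program, each gate of value at most $m$ receives its correct value, and the gates left at the end have value $m+1$. Every gate and every wire is handled a constant number of times. ∎

## 4 Comparing two words

### 4.1 The algorithm

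The usual dynamic program reads $s$ from left to right. For each length $\ell$, it stores the furthest position $F[\ell]$ of $t$ reached by a subsequence with at most $\ell$ letters of the prefix read so far.

We fix a parameter $g\ge0$ and, at position $i$, keep only the cells $\ell\le x(i)+g$. Before a cell is deleted, we compare it with the position $r(i)=\mathrm{pos}_t(u_i)$ and record one number for it.

```
Algorithm 1.  Input: s, t and g ≥ 0.  Output: a number C_g(s,t).

 1  C ← ∞;  r(0) ← 0;  F[ℓ] ← 0 for ℓ = 0,…,g
 2  for i = 1 to n:
 3      c ← s[i];  r(i) ← next_t(r(par(i)), c)
 4      h ← x(i−1)+g+1;  create the cell F[h] ← 0
 5      for ℓ = h down to x(i):
 6          F[ℓ] ← max(F[ℓ], next_t(F[ℓ−1], c))
 7          if F[ℓ] = m+1:  C ← min(C, ℓ)
 8      for ℓ = x(i)+g+1 to h:
 9          if F[ℓ] > r(i):  C ← min(C, ℓ + d(r(i), F[ℓ]))
10          delete the cell F[ℓ]
11  return C
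```

By Lemma 2, $x(i)+g\le h$. So after step $i$ the existing cells are exactly $F[0],\dots,F[x(i)+g]$. We call the numbers offered to $C$ in lines 7 and 9 *candidates*.

**An example.** Let $s=aaba$, $t=abab$ and $g=0$. The coordinates $x(1),\dots,x(4)$ are $1,2,1,2$. After two steps, $F=(0,1,3)$. In step 3 we have $r(3)=2$, and line 6 gives $F=(0,2,3,4)$. The last two cells are then deleted.

The cell $F[2]=3$ stands for the word $aa$. It yields the candidate $2+d(2,3)=3$, because the letter $a$ lies in $L_2\setminus L_3$. Indeed, $aaa$ is a shortest subsequence of $s$ that is absent from $t$.

### 4.2 Algorithm analysis

**Lemma 5.** Algorithm 1 can be implemented in $O(N(g+1))$ time.

*Proof.* Step $i$ touches $O(x(i-1)-x(i)+g+2)$ cells, and these numbers sum to $O(n(g+1))$. Which cells are touched, and with which letters, depends only on $s$ and $g$. The tests in lines 7 and 9 influence only $C$.

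We can therefore first write down all assignments to $r$ and $F$ as a program, with each cell holding a pointer to its current gate. We evaluate the program by Lemma 4. We then go through the steps again and compute the candidates by Lemma 3. ∎

**Lemma 6.** For each candidate $\kappa$, at least one of the following exists:

- (a) a word of length at most $\kappa$ that is a subsequence of $s$ but not of $t$;
- (b) a word of length at most $\kappa-g-1$ that is a subsequence of $t$ but not of $s$.

For a given candidate, such a word can be found in $O(N(g+1))$ time.

*Proof.* By induction, every value of $F[\ell]$ during step $i$ equals $\mathrm{pos}_t(u)$ for some $u\preceq s[1:i]$ with $|u|\le\ell$. Note that line 6 reads the value of $F[\ell-1]$ from the previous step. The word $u$ is recovered by tracing the program backwards, following a larger input at each maximum gate. For a candidate from line 7, $u$ satisfies (a).

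For a candidate from line 9, let $v$ be a shortest word in $L_{r(i)}\setminus L_{F[\ell]}$, so that $\kappa=\ell+|v|$. By (1),
$$uv\not\preceq t\qquad\text{and}\qquad u_iv\preceq t.$$
If $v\preceq s[i+1:n]$, then $uv\preceq s$, and $uv$ satisfies (a). Otherwise $u_iv\not\preceq s$, because $\mathrm{pos}_s(u_i)=i$. Since $x(i)\le\ell-g-1$, the word $u_iv$ then satisfies (b). ∎

**Lemma 7.** For every $g\ge0$,
$$\min\{D(s,t),\ D(t,s)+g+1\}\ \le\ C_g(s,t)\ \le\ D(s,t).$$

*Proof.* The left inequality follows from Lemma 6. For the right one, assume that $D=D(s,t)$ is finite, and let $w$ be a word of length $D$ with $w\preceq s$ and $w\not\preceq t$. Suppose that no candidate is at most $D$.

Let $\ell_i$ be the length of the longest prefix of $w$ that is a subsequence of $s[1:i]$. We claim that after step $i$ the cell $\ell_i$ exists and
$$F[\ell_i]\ge\mathrm{pos}_t(w[1:\ell_i]).\tag{2}$$
This holds for $i=0$. Let $i\ge1$ and $\ell=\ell_i$.

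First we check (2) at the end of the loop in lines 5–7. If $\ell=\ell_{i-1}$, it holds because cell values do not decrease. Otherwise $\ell=\ell_{i-1}+1$ and $\mathrm{pos}_s(w[1:\ell])=i$. Then $\ell\ge x(i)$ by the defin]ition of $x$, and $\ell\le h$ because the cell $\ell-1$ existed. So line 6 is executed for $\ell$, and (2) follows from the monotonicity of $\mathrm{next}_t$.

Next suppose that the cell $\ell$ is deleted in step $i$, so that $\ell>x(i)$. The remaining suffix $v=w[\ell+1:D]$ is a subsequence of $s[i+1:n]$. Hence $u_iv$ is a subsequence of $s$ that is shorter than $w$. By the minimality of $D$, it is also a subsequence of $t$, that is, $v\in L_{r(i)}$.

On the other hand, (1) and (2) give $v\notin L_{F[\ell]}$. Thus $F[\ell]>r(i)$ and $d(r(i),F[\ell])\le|v|$. Line 9 then offers a candidate of at most $\ell+|v|=D$, which we excluded. The claim follows.

At the step $i=\mathrm{pos}_s(w)$, line 6 therefore sets $F[D]=m+1$, and line 7 offers the candidate $D$. This is a contradiction. ∎

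### 4.3 Main result

**Theorem 8.** Let $s\ne t$, and write $D=D(s,t)$ and $\delta=\delta(s,t)$.

1. We can compute $\delta$, and a shortest word that is a subsequence of exactly one of $s$ and $t$, in $O(N)$ time.
2. We can solve SubK in $O(N(1+\max\{0,k-\delta\}))$ time.
3. We can test whether $D=\infty$ in $O(N)$ time. If $D$ is finite, we can compute it, and a shortest subsequence of $s$ absent from $t$, in $O(N(D-\delta+1))$ time.

*Proof.* (1) By Lemma 7, $\delta\le C_0(s,t)\le D(s,t)$ and $\delta\le C_0(t,s)\le D(t,s)$. Hence
$$\delta=\min\{C_0(s,t),\,C_0(t,s)\}.$$
Lemma 5 gives the running time. Lemma 6, applied to the best candidate, gives the word.

(2) Compute $\delta$. If $k<\delta$, the inclusion holds. Otherwise take $g=k-\delta$. Then $D(t,s)+g+1>k$, so by Lemma 7 we have $C_g(s,t)>k$ if and only if $D>k$.

(3) We have $D=\infty$ exactly when $s\preceq t$, which the greedy embedding decides. Otherwise, run Algorithm 1 with $g=0,1,2,4,\dots$ until $C_g(s,t)\le\delta+g$. By Lemma 7, this happens as soon as $g\ge D-\delta$.

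When it happens, $C_g(s,t)<D(t,s)+g+1$. Hence $C_g(s,t)=D$, and case (b) of Lemma 6 is impossible for the best candidate. Case (a) gives the word. The running times of the rounds form a geometric sum. ∎

## 5 Encoding circuits in two words

The reduction passes through the following problem.

**Problem 3** (Cut). The input consists of positive integer *weights* $\omega_1,\dots,\omega_L$ and positive integer *bounds* $\lambda_1,\dots,\lambda_h$. Decide whether there are indices $0\le z_0<z_1<\dots<z_h\le L$ with
$$\omega_{z_{i-1}+1}+\dots+\omega_{z_i}\le\lambda_i\qquad\text{for all } i\in[1:h].$$

In other words, some contiguous part of the weight sequence must be cut into $h$ nonempty *pieces* that respect the bounds. The *size* of an instance is the sum of all its numbers.

### 5.1 From circuits to cuts

A *grid* has rows $1,\dots,T$ and columns $0,\dots,W$, with $W\ge2$. Each cell is open, closed, or labelled by a literal. We require that:

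- columns $0$ and $W$ are open;
- the other cells of the last row are closed;
- each row contains at most one literal.

Under an assignment, a labelled cell is open if its literal is true and closed otherwise. A *walk* is a sequence $c_0=0,c_1,\dots,c_T$ of columns with $c_r-c_{r-1}\in\{0,1\}$, such that the cell $(r,c_r)$ is open for every $r\ge1$. Necessarily $c_T\in\{0,W\}$. The walk *crosses* if $c_T=W$.

**Lemma 9.** From a circuit $\varphi$ of fan-in two and depth $\Delta$ we can build, in time $2^{O(\Delta)}$, a grid with $T,W\le2^{O(\Delta)}$ that has a crossing walk exactly under the assignments satisfying $\varphi$.

*Proof.* Expand $\varphi$ into a formula over $\wedge$ and $\vee$ with literals at the leaves. Using $\psi=\psi\wedge\psi=\psi\vee\psi$, make it a complete binary tree of depth $O(\Delta)$ in which all gates on one level have the same type. We build the grids bottom-up, and grids on one level will have equal dimensions.

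For a literal, take $T=W=2$ and put the literal in the cell $(1,1)$.

For a disjunction, place the second grid below the first. A walk leaves the first grid in column $0$ or $W$. So a crossing exists exactly when one of the two grids has one.

For a conjunction of two grids with dimensions $T',W'$, take $T=2T'$ and $W=2W'$. Put the first grid in the upper rows and columns $0,\dots,W'$. Put the second in the lower rows and columns $W',\dots,W$. Make columns $0$ and $W$ open throughout, close all cells not yet specified, and close the cell $(T,W')$.

A walk leaves the upper half in column $0$ or $W'$. In the first case it stays in column $0$. In the second case it has crossed the first grid, and it can reach column $W$ exactly when the second grid has a crossing. Such a crossing does not use the cell $(T,W')$. ∎

**Lemma 10.** Split the variables of $\varphi$ into two halves. Let $\alpha_0,\dots,\alpha_{M-1}$ be assignments to the first half and $\beta_0,\dots,\beta_{M-1}$ assignments to the second. In time $M2^{O(\Delta)}$ we can build a Cut instance of size $M2^{O(\Delta)}$ that is solvable if and only if some pair $(\alpha_i,\beta_j)$ satisfies $\varphi$.

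*Proof.* Take the grid of Lemma 9 and put $B=1+T(2W+3)$.

*The weights.* The block of an assignment $\beta$ has $B$ entries. It consists of the weight $4$ followed, for each row $r$, by
$$5,\quad \eta_0,\dots,\eta_W,\quad \eta'_0,\dots,\eta'_W .$$
Here $\eta_c=6$ if the cell $(r,c)$ is closed or carries a second-half literal that $\beta$ falsifies. Also $\eta'_c=6$ if that cell carries a first-half literal. All other $\eta_c$ and $\eta'_c$ equal $5$. The weight sequence has $3M$ blocks, numbered from $0$, and block $b$ is the block of $\beta_{b\bmod M}$.

*The bounds.* The block of an assignment $\alpha$ also has $B$ entries. It consists of the bound $6$ followed, for each row $r$, by
$$12,\quad 5,\underbrace{6,\dots,6}_{W},\quad \xi,\underbrace{6,\dots,6}_{W}.$$
Here $\xi=5$ if row $r$ carries a first-half literal that $\alpha$ falsifies, and $\xi=6$ otherwise. Concatenate the blocks of $\alpha_0,\dots,\alpha_{M-1}$ and change the very first bound to $4$. Then append $B-W$ bounds equal to $6$ and one final bound $4$.

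*The shape of a solution.* Two adjacent weights sum to between $9$ and $12$, and three sum to at least $14$. So a piece with bound at most $6$ consists of one weight. A piece with bound $12$ may consist of any one weight or any two adjacent weights, but not of more.

The first piece must be the weight $4$ at the start of some block $b$. Define the *drift* at a later piece as the number of two-weight pieces before it. It rises by $0$ or $1$ at the beginning of each row and is constant otherwise.

Suppose the drift in row $r$ of the block of $\alpha_i$, after its bound $12$, is $c\le W$. Then the bounds $5$ and $\xi$ of this row meet the weights $\eta_c$ and $\eta'_c$ of row $r$ in weight block $b+i$. Both are respected exactly when the cell $(r,c)$ is open under $(\alpha_i,\beta_{(b+i)\bmod M})$. The bounds $6$ are always respected. The final bound comes $(M+1)B-W$ places after the first, so it meets a weight $4$ exactly when the final drift is congruent to $W$ modulo $B$.

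*Correctness.* Suppose $(\alpha_i,\beta_j)$ satisfies $\varphi$. Start in the block $b\in[0:M-1]$ with $b+i\equiv j\pmod M$. Keep drift $0$ before the block of $\alpha_i$, follow a crossing walk inside it, and keep drift $W$ afterwards. The last piece lies in block $b+M+1\le2M$, which exists. So this is a solution.

Conversely, in any solution the final drift is at least $W$, since $W<B$. Consider the block of bounds in which the drift first reaches $W$. In each earlier block, the drift describes a walk that does not cross, and so it ends at $0$. In the block under consideration it therefore describes a walk from column $0$ up to column $W$. Letting this walk remain in column $W$ gives a crossing, and hence a satisfying pair. ∎

### 5.2 From cuts to binary words

**Lemma 11.** Fix an integer $H\ge4$. From a Cut instance we can build, in time linear in its size, words $s,t\in\{a,b\}^*$ and a number $K$ with these properties:

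- both words contain both letters, and $D(s,t)\le|s|$;
- if the instance is solvable, then $D(s,t)\le K$;
- otherwise $D(s,t)\ge K+H-3$.

All of this remains true if further letters $a$ are appended to $s$.

*Proof.* Put
$$t=ab\,a^Hb\ \prod_{z=1}^{L}\Big((ab)^{(H+1)\omega_z-H}\,a^Hb\Big),\qquad s=a^{Q}b\ \Big(\prod_{i=1}^{h}a^{(H+1)\lambda_i-H+1}\,b\Big)\,a^{Q+1},$$
where $Q$ is the number of letters $a$ in $t$. Let
$$K=Q+1-(h+1)(H-2).$$
The word $a^{Q+1}$ shows that $D(s,t)\le|s|$.

Every run of $a$'s in $t$ is followed by a single $b$. We call the runs of length $H$ *heavy* and number them $0,\dots,L$. The other runs have length one and are *light*. The run before a heavy run is always light. For $z<z'$, the number of $a$'s strictly between the heavy runs $z$ and $z'$ is
$$A(z,z')=(H+1)(\omega_{z+1}+\dots+\omega_{z'})-H.$$

Suppose $z_0<\dots<z_h$ is a solution. Let
$$u=a^{e_0}b\,a^{e_1}b\cdots a^{e_h}b\,a^{e_{h+1}},$$
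where $e_i=A(z_{i-1},z_i)+1$ for $i\in[1:h]$. The exponents $e_0$ and $e_{h+1}$ exceed by one the number of $a$'s before the heavy run $z_0$ and after the heavy run $z_h$, respectively. The bounds give $u\preceq s$.

In the greedy embedding into $t$, each $a^{e_i}$ with $i\le h$ ends on the first letter of the heavy run $z_i$. The following $b$ skips the rest of that run. The last letter of $u$ finds no match, so $u\not\preceq t$. Counting letters gives $|u|=K$.

Conversely, let $u$ be a shortest word with $u\preceq s$ and $u\not\preceq t$. All its letters but the last embed greedily in $t$. Call a run *picked* if this embedding uses the $b$ after it.

The greedy embedding can pass a $b$ without using it only when it looks for an $a$ and no $a$ remains before that $b$. Therefore every letter of an unpicked run is used. For the same reason, at least one letter of the run after an unpicked run is used.

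Let $p$ heavy runs and $p'$ light runs be picked. Then $p+p'\le h+1$, the number of $b$'s in $s$. At least $p-p'$ of the picked heavy runs follow an unpicked run. We count the $a$'s of the unpicked runs, one $a$ in each of these heavy runs, the $b$'s used, and the last letter of $u$:
$$|u|\ \ge\ (Q-pH-p')+(p-p')+(p+p')+1\ \ge\ K+(h+1-p)(H-3).$$

So $|u|<K+H-3$ forces $p=h+1$. In that case $u$ uses all the $b$'s of $s$, and the picked runs are heavy runs $z_0<\dots<z_h$. For $i\in[1:h]$, between the $b$'s belonging to $z_{i-1}$ and $z_i$, the word $u$ has at least $A(z_{i-1},z_i)+1$ letters $a$. As $u\preceq s$, it has at most $(H+1)\lambda_i-H+1$ of them. Hence $z_0,\dots,z_h$ is a solution.

This argument did not use an upper bound on the last run of $s$, which proves the final assertion. ∎

To give several instances a common threshold $K$, we use the identity
$$D(ab\,s,\ ab\,t)=D(s,t)+1\qquad\text{for } s,t\in\{a,b\}^*.\tag{3}$$
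Indeed, a witness $u$ for $(s,t)$ gives the witness $bu$ for the longer pair. Conversely, take a witness for the longer pair and remove its longest prefix that embeds in $ab$. This prefix is nonempty, and what remains is a witness for $(s,t)$.

### 5.3 Combining instances

**Lemma 12.** Let $(s_r,t_r)$, for $r\in[1:J]$, be pairs of words over $\Sigma$, where each $t_r$ contains every letter of $\Sigma$. Suppose $D_*=\min_rD(s_r,t_r)$ is finite. For a new letter $\#$, put
$$s=s_1\#s_2\#\cdots s_J\#,\qquad t=t_1\#t_2\#\cdots t_J\#.$$
Then $J+D_*-1\le D(s,t)\le J+D_*$.

*Proof.* If $u\preceq s_r$ and $u\not\preceq t_r$, then $\#^{r-1}u\,\#^{J-r+1}$ is a subsequence of $s$ but not of $t$. This gives the upper bound.

Now let $w\preceq s$ and $w\not\preceq t$, and embed the longest possible prefix of $w$ greedily in $t$. Each block $t_r\#$ contains every letter, so each block receives at least one letter of $w$. At least one letter of $w$ is left over.

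Write $w=w_1\cdots w_J$ with $w_r\preceq s_r\#$. Take the least $r$ with $w_1\cdots w_r\not\preceq t_1\#\cdots t_r\#$. The letters of $w_1\cdots w_r$ that are not placed in the first $r-1$ blocks form a suffix $v$ of $w_r$, and $v\not\preceq t_r\#$.

Delete a final $\#$ from $v$, if there is one. The result is a subsequence of $s_r$ but not of $t_r$. Its first $D_*-1$ letters embed in $t_r$, so block $r$ receives at least $D_*-1$ letters. In total, $|w|\ge(J-1)+(D_*-1)+1$. ∎

### 5.4 The lower bounds

Let $\varphi$ be a circuit of depth $o(\nu)$ with $\nu$ variables, where $\nu$ is even. Let $M\le2^{\nu/2}$ be a power of two. Divide the assignments to each half of the variables into groups of size $M$. Apply Lemmas 10 and 11 to every pair of groups, and equalise the thresholds by (3). This produces
$$J=2^\nu/M^2\ \text{ pairs of binary words, each of length at most }\ S=M\,2^{o(\nu)},\tag{4}$$
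with a common threshold $K=O(S)$.

If $\varphi$ is satisfiable, some pair has $D\le K$. Otherwise all pairs have $D\ge K+H-3$. In either case all pairs have $D\le S$.

**Theorem 13.** Assume SETH and let $\varepsilon>0$.

1. Neither SubK nor MaxSubK can be solved in $O(N^{2-\varepsilon})$ time on binary words.
2. For every $\gamma\in(0,1]$, neither problem can be solved in $O(N^{1+\gamma-\varepsilon})$ time on ternary inputs with $D(s,t)-\delta(s,t)\le N^\gamma$ and, for SubK, $k-\delta(s,t)\le N^\gamma$.

*Proof.* An algorithm for MaxSubK also solves SubK, so it suffices to treat the latter. Take $H=5$.

(1) Use (4) with $M=2^{\nu/2}$, so that $J=1$, and set $k=K$. An $O(N^{2-\varepsilon})$ algorithm would decide the satisfiability of $\varphi$ in time $2^{(1-\varepsilon')\nu+o(\nu)}$, where $\varepsilon'>0$ depends only on $\varepsilon$. This contradicts SETH.

(2) Put $\mu=\gamma/(1+\gamma)$ and $M=2^{\lfloor\mu\nu\rfloor}$. Repeat the list of pairs from (4) a number of times to be fixed below. Combine the resulting $J'$ pairs by Lemma 12, and set $k=J'+K$. If $\varphi$ is satisfiable, then $D(s,t)\le k$. Otherwise $D(s,t)\ge k+1$.

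Every block of $s$ and of $t$ contains all three letters. So both words contain every word of length $J'$ as a subsequence, and $\delta(s,t)>J'$. It follows that $D(s,t)-\delta(s,t)$ and $k-\delta(s,t)$ are at most $O(S)=2^{\mu\nu+o(\nu)}$, however often the list is repeated.

One copy of the list has total length $2^{(1-\mu)\nu+o(\nu)}$, and $(1-\mu)\gamma=\mu$. Hence $2^{o(\nu)}$ repetitions make both differences at most $N^\gamma$, while $N=2^{(1-\mu)\nu+o(\nu)}$. Since $(1-\mu)(1+\gamma)=1$,
$$N^{1+\gamma-\varepsilon}=2^{(1-\varepsilon(1-\mu))\nu+o(\nu)}.$$
The construction itself takes time $N2^{o(\nu)}$. Again SETH would fail. ∎

## 6 Dependence on $k$ and on the alphabet

Over a small alphabet, a small value of $k$ allows a further saving. The two-letter construction, together with Lemma 12, shows exactly how large this saving is.

**Theorem 14.** Fix an alphabet with $\sigma\ge2$ letters.

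1. SubK can be solved in $O(N+\min(Nk,k^\sigma))$ time.
2. Let $\rho\in(0,1]$, and suppose that $c=\min(1+\rho,\sigma\rho)$ exceeds $1$. Under SETH, SubK with $k\le N^\rho$ cannot be solved in $O(N^{c-\varepsilon})$ time for any $\varepsilon>0$.

*Proof.* (1) We may assume $1\le k\le n$. We first replace $s$ by a $\sim_k$-congruent word that is no longer and has $O(k^{\sigma-1})$ runs.

A word with one distinct letter has one run. For a word with $\sigma'\ge2$ distinct letters, repeatedly cut off a shortest prefix containing all of them.

- If this succeeds $k$ times, the word contains every word of length $k$ over its letters. We replace it by the $k$th power of a list of these letters.
- Otherwise the word has been split into at most $k$ factors, each consisting of a word with fewer than $\sigma'$ distinct letters followed by at most one letter. We treat these words recursively, which is allowed because $\sim_k$ is a congruence.

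By induction on $\sigma'$, this gives the stated number of runs in $O(N)$ time.

Now read $s$ run by run. For $\ell\in[0:k]$, maintain the maximum $f(\ell)$ of $\mathrm{pos}_t(u)$ over the subsequences $u$ of the part read so far with $|u|\le\ell$. The inclusion fails exactly when some $f(\ell)$ becomes $m+1$, at which point we stop.

Let $\mathrm{rank}_a(j)$ be the number of occurrences of a letter $a$ in $t[1:j]$. After a run $a^e$, the new value of $f(\ell)$, for $\ell\ge1$, is the larger of its old value and the position in $t$ of the occurrence of $a$ with number
$$\ell+\max\{\mathrm{rank}_a(f(\ell'))-\ell' : \max(0,\ell-e)\le\ell'<\ell\}.$$
The formula uses the old values of $f$, and the position is $m+1$ if there is no such occurrence.

Ranks and occurrences are tabulated in $O(N)$ time. All the sliding-window maxima for one run take $O(k)$ time. The total is $O(N+k\min(N,k^{\sigma-1}))$.

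(2) Put $\theta=c/\rho-2=\min(1/\rho-1,\ \sigma-2)\ge0$. Use (4) with $H=\sigma+2$ and $M=2^{\lfloor\nu/(\theta+2)\rfloor}$, so that $J=\Theta(M^\theta)$.

If $\sigma=2$, there is a single pair, and we set $k=K$. Otherwise put $b=\lceil J^{1/(\sigma-2)}\rceil=O(M)$, and repeat pairs until there are $b^{\sigma-2}=O(J)$ of them. Apply Lemma 12 in $\sigma-2$ rounds, each time to groups of $b$ pairs and with one new letter. Set $k=K+(\sigma-2)b$.

Initially, the satisfiable and unsatisfiable cases are separated by a margin of $H-3=\sigma-1$. Each round loses at most one. So the final words have $D(s,t)\le k$ if and only if $\varphi$ is satisfiable.

We have $k\le M2^{o(\nu)}$, and the total length is at most $M^{\theta+1}2^{o(\nu)}\le M^{1/\rho}2^{o(\nu)}$. Pad one of the original words $s_r$ with letters $a$, as Lemma 11 allows, so that $N\ge k^{1/\rho}$ and
$$N=M^{1/\rho}2^{o(\nu)}=2^{\nu/c+o(\nu)}.$$
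An $O(N^{c-\varepsilon})$ algorithm would take time $2^{(1-\varepsilon/c)\nu+o(\nu)}$. The construction takes time $2^{\nu/c+o(\nu)}$. Since $c>1$, this contradicts SETH. ∎

## 7 Conclusions and future work

Simon's congruence and Simon's preorder are tested by the same algorithm. Its running time is linear in the input length for each extra letter that a one-sided witness needs beyond the shortest two-sided one. The upper bounds are unconditional. Their optimality depends on SETH, or on its weaker version for circuits of sublinear depth.

Several questions remain open. For binary words we proved that $N(g+1)$ is optimal only when $g$ may be of order $N$, because the construction for smaller gaps uses a third letter. Our lower bounds concern exact computation, and do not exclude approximating $D(s,t)$ within a constant factor in near-linear time. Finally, it would be interesting to know whether the present method helps with pattern matching under $\sim_k$ [11, 15] when the alphabet is large.
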